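\documentclass[reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\comp}{^{\mathsf{c}}}
\newcommand{\cl}{c\ell}
\newcommand{\Cong}{\mathbb{C}}
\newcommand{\Log}{\mathcal{L}}
\newcommand{\up}{{\uparrow}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Characterising congruence frames]{Characterising congruence frames without a biframe structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manuell characterised congruence frames by the existence of a suitable biframe structure. We consider whether this auxiliary structure can be eliminated. For metrisable frames it can: a metrisable frame is a congruence frame if and only if it is a subdirect product of countably many closed Boolean quotients. In general it cannot: no sentence of the infinitary logic $\Log_{\infty\infty}$ defines the congruence frames, even among spatial ultraparacompact frames. Among compact frames no first-order theory defines them and, if $0^\sharp$ does not exist, no sentence of $\Log_{\infty\infty}$ does either.
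\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The congruences on a frame form another frame, and the problem of recognising the frames which arise in this way goes back to Isbell (see the account in \cite{Manuell}). The compact case was treated by Dow and Watson \cite{DowWatson} and by Isbell \cite{Isbell} in terms of ordered spaces. It is closely related to the well-generated Boolean algebras of Bonnet and Rubin \cite{BonnetRubin, BBK}. Plewe \cite{Plewe} showed that every congruence frame is ultraparacompact. A general characterisation was found by Manuell \cite{Manuell}, who proved that a strictly zero-dimensional biframe is a congruence biframe precisely when none of its clear elements is missing. He later gave a second characterisation in terms of bicompleteness \cite{Bicompletion}.

Each of these characterisations involves structure which is not part of the frame. To apply Manuell's theorem to a bare frame one must first find the right subframe, and to show that a frame is not a congruence frame one must rule out every subframe. The possibility of a simpler characterisation is raised in \cite{Manuell}. One would most like a condition which, like the one for biframes, speaks only about elements and their order.

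In this paper we find such a condition for all metrisable frames, spatial or not. Theorem~\ref{thm:metrisable} says that a metrisable frame is a congruence frame if and only if its locale is a join of countably many closed Boolean sublocales. In particular, the topology of a metrisable space is a congruence frame if and only if the space is a countable union of closed discrete subspaces.

We then show that there is no such condition for frames in general, even if we allow arbitrary conjunctions and arbitrarily long strings of quantifiers. Theorem~\ref{thm:undefinable} gives, for every infinite cardinal $\lambda$, two spatial ultraparacompact frames which satisfy the same sentences of $\Log_{\infty\lambda}$ and of which exactly one is a congruence frame. So the one quantifier over subsets in Manuell's characterisation cannot be removed. For $\lambda = \omega$ the two frames are compact, and hence the order in the results of Dow, Watson and Isbell cannot be replaced by a first-order condition on the frame. We obtain compact examples for larger $\lambda$ only under a set-theoretic hypothesis, which holds for instance if $V = L$. All the other results are theorems of ZFC.

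\section{Background}

We refer to \cite{PicadoPultr} for frames, to \cite{Manuell} for congruence frames and to \cite{Dickmann} for infinitary logic.

\subsection{Frames and metrisability}

We write $x^*$ for the pseudocomplement of an element $x$ of a frame, and $x\comp$ for its complement if it has one. We say $x$ \emph{meets} $y$ if $x \wedge y \ne 0$, and we write $x \prec y$ if $x^* \vee y = 1$. A frame is \emph{regular} if each $y$ is the join of the elements $x \prec y$. The closed quotient $\up a$ is Boolean if and only if $x \vee (x \to a) = 1$ for all $x$. The frame of open sets of a space $Y$ is denoted by $\Omega Y$.

A \emph{cover} is a set with join $1$, and a \emph{partition} is a cover by pairwise disjoint nonzero elements. A frame is \emph{ultraparacompact} if every cover is refined by a partition. A set $D$ is \emph{discrete} if there is a cover each of whose members meets at most one member of $D$. We say such a cover \emph{witnesses} the discreteness of $D$. A \emph{base} is a set which generates the frame under joins, and it is \emph{$\sigma$-discrete} if it is a countable union of discrete sets.

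We call a frame \emph{metrisable} if it is regular and has a $\sigma$-discrete base. This agrees with the usual notion by the pointfree form of Bing's metrisation theorem, and it is the only description we will use.

\subsection{Congruence frames and clear elements}

A \emph{congruence frame} is a frame isomorphic to the frame $\Cong L$ of congruences on some frame $L$.

Call a subframe $L$ of a frame $M$ \emph{strict} if its elements are complemented in $M$ and, together with their complements, generate $M$. The strict subframes are exactly the first parts of the strictly zero-dimensional biframes with total part $M$. Given a strict subframe $L$, we write $\cl(x)$ for the largest element of $L$ below $x$. We will use the main theorem of \cite{Manuell} in the following form.

\begin{theorem}[Manuell]\label{thm:manuell}
A frame $M$ is a congruence frame if and only if it has a strict subframe $L$ such that, for each $k \in L$, the set $\{x \in M \mid \cl(x) = k\}$ has a largest element $\partial_k$. In this case $M \cong \Cong L$.
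\end{theorem}

The elements $\partial_k$ are called \emph{clear}. They correspond to the congruences on $L$ with Boolean quotient. Since $\up\partial_k \cong \Cong(L/\partial_k)$ and a Boolean frame is isomorphic to its congruence frame, $\up\partial_k$ is Boolean.

\subsection{Infinitary logic}

We regard frames as structures for the language $\{\le\}$. For an infinite cardinal $\lambda$, the logic $\Log_{\infty\lambda}$ allows conjunctions and disjunctions of arbitrary sets of formulae and quantification over fewer than $\lambda$ variables at a time. Its formulae have fewer than $\lambda$ free variables. Already $\Log_{\infty\omega}$ contains first-order logic, and $\Log_{\infty\infty}$ is the union of all the $\Log_{\infty\lambda}$.

We need the standard back-and-forth criterion. Suppose $\mathcal{I}$ is a nonempty set of partial isomorphisms from $M$ to $N$. Suppose also that any member of $\mathcal{I}$ can be extended within $\mathcal{I}$ so as to include any given fewer than $\lambda$ elements of $M$ in its domain, and likewise any given fewer than $\lambda$ elements of $N$ in its range. Then $M$ and $N$ satisfy the same sentences of $\Log_{\infty\lambda}$.

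Note that the condition on $L$ in Theorem~\ref{thm:manuell} is first-order in the structure $(M, \le, L)$. (Closure under arbitrary joins amounts to the existence of each $\cl(x)$.) So among frames the congruence frames are defined by one existential quantifier over subsets followed by a first-order formula.

\section{Closed Boolean quotients}

We begin with the condition that will characterise metrisable congruence frames.

\begin{definition}\label{def:sigma}
A frame $M$ is \emph{$\sigma$-Boolean} if it has elements $a_0, a_1, \dots$ such that each $\up a_n$ is Boolean and such that $x = 1$ whenever $x \vee a_n = 1$ for all $n$.
\end{definition}

The second requirement says that $M \to \prod_n \up a_n$ is codense. When $M$ is regular this is equivalent to injectivity, and so to the locale of $M$ being the join of the corresponding closed sublocales.

The following lemma shows that in any congruence frame one closed Boolean quotient for each basic element suffices.

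\begin{lemma}\label{lem:base}
Let $M$ be a congruence frame with a base $B$. There are elements $e_b \ge b^*$ for $b \in B$ such that each $\up e_b$ is Boolean and such that $x = 1$ whenever $x \vee e_b = 1$ for all $b \in B$.
\end{lemma}
\begin{proof}
Take $L$ as in Theorem~\ref{thm:manuell} and set $e_b = \partial_{\cl(b^*)} \vee b^*$. Then $\up e_b$ is a quotient of a Boolean frame and hence Boolean.

Suppose $x \ne 1$ and let $k = \cl(x)$. Then $k \le x \le \partial_k \ne 1$, so $k\comp \nleq \partial_k$. Choose $b \in B$ with $b \le k\comp$ and $b \nleq \partial_k$. Let $l = \cl(b^*)$ and note that $k \le l$.

If $v \in L$ and $v \le k \vee (b \wedge \partial_l)$, then $v \le \partial_l$. Hence $v \le l \le b^*$, and so $v \le k$. Thus $\cl(k \vee (b \wedge \partial_l)) = k$, which gives $b \wedge \partial_l \le \partial_k$. It follows that
\[ b \wedge (x \vee e_b) = (b \wedge x) \vee (b \wedge \partial_l) \le \partial_k. \]
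Since $b \nleq \partial_k$, we conclude that $x \vee e_b \ne 1$.
\end{proof}

\begin{proposition}\label{prop:necessary}
A congruence frame with a $\sigma$-discrete base is $\sigma$-Boolean.
\end{proposition}
\begin{proof}
Let $\bigcup_n D_n$ be a base with each $D_n$ discrete. Take $e_b$ as in Lemma~\ref{lem:base} and set $a_n = \bigwedge_{b \in D_n} e_b$. If $x \vee a_n = 1$ for all $n$, then $x \vee e_b = 1$ for all $b$, and so $x = 1$.

It remains to show that $x \vee (x \to a_n) = 1$ for every $x$. Let $w$ belong to a cover witnessing the discreteness of $D_n$. If $w$ does not meet $b \in D_n$, then $w \le b^* \le e_b$. So either $w \le a_n$, or $w \wedge a_n = w \wedge e_b$ for some $b$. In the second case $w \wedge (x \to a_n) = w \wedge (x \to e_b)$, while $x \vee (x \to e_b) = 1$. In both cases $w \le x \vee (x \to a_n)$, as required.
\end{proof}

\section{Characterising metrisable congruence frames}

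Let $M$ be a nontrivial metrisable $\sigma$-Boolean frame and fix elements $a_n$ as in Definition~\ref{def:sigma}. We will construct a strict subframe with all its clear elements. The first step adapts the classical proof of the countable sum theorem for dimension zero.

\begin{lemma}\label{lem:partitions}
There are partitions $P_0 = \{1\}, P_1, P_2, \dots$ of $M$, each refining the previous one, whose union is a base.
\end{lemma}
\begin{proof}
Let $\bigcup_n D_n$ be a base with each $D_n$ discrete. Any $y \in M$ is the join of the elements $y_n = \bigvee\{d \in D_n \mid d \prec y\}$. Moreover $y_n \prec y$, since each member of a witnessing cover for $D_n$ lies below $y_n^* \vee y$.

It follows that $\prec$ interpolates. Indeed, suppose $x \prec y$ and write $y = \bigvee_n y_n$ and $x^* = \bigvee_n z_n$ with $y_n \prec y$ and $z_n \prec x^*$. The elements
\[ u = \bigvee_n (y_n \wedge z_0^* \wedge \dots \wedge z_n^*) \quad\text{and}\quad v = \bigvee_n (z_n \wedge y_0^* \wedge \dots \wedge y_n^*) \]
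are disjoint and satisfy $u \vee x^* = 1 = v \vee y$. Hence $x \prec u \prec y$.

Next we show that if $x \prec y$, then some complemented element lies between $x$ and $y$. Set $u_0 = x$ and $v_0 = y$. Given $u_n \prec v_n$, let $t$ be the complement of $u_n^* \vee a_n$ in $\up a_n$. Then $u_n \prec t$ and $t \wedge u_n^* \le a_n$. Interpolate to obtain
\[ u_n \prec u_{n+1} \prec v_{n+1} \prec v_n \wedge t. \]
From $u_n^* \vee u_{n+1} = 1 = t \vee v_{n+1}^*$ we get $a_n \vee u_{n+1} \vee v_{n+1}^* = 1$. Now $z = \bigvee_n u_n$ and $z' = \bigvee_n v_n^*$ are disjoint, and $z \vee z' \vee a_n = 1$ for all $n$. So $z \vee z' = 1$, and $z$ is a complemented element with $x \le z \le y$.

Thus each basic element $d$ is the join of a sequence $(z_{d,m})_m$ of complemented elements. For fixed $n$ and $m$, the element $z = \bigvee_{d \in D_n} z_{d,m}$ is complemented, because each member of a witnessing cover lies below $z \vee z^*$. So the nonzero elements among $z\comp$ and these $z_{d,m}$ form a partition. This gives countably many partitions whose union is a base. Enumerate them and take successive common refinements.
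\end{proof}

Call the members of $\bigcup_n P_n$ \emph{cells}. Any two cells are comparable or disjoint, and the cells above a given cell form a finite chain. For a cell $p \ne 1$ we write $p^+$ for the least cell strictly above $p$.

No cell $q$ lies below every $a_n$, since that would force $q\comp = 1$. Let $n(q)$ be the least $n$ with $q \nleq a_n$ and write $a_q = a_{n(q)}$. Observe that $p \le q$ implies $n(p) \ge n(q)$, and that $n(p) > n(q)$ implies $p \le a_q$. We say $x \in M$ \emph{fills} the cell $q$ if $q \le x \vee a_q$.

\begin{lemma}\label{lem:fills}
If $x$ fills every cell, then $x = 1$.
\end{lemma}
\begin{proof}
Fix $m$. We show that $q \le x \vee a_m$ for every cell $q$. This is clear when $n(q) > m$, and we proceed by downward induction on $n(q)$. We have $q \le x \vee (q \wedge a_q)$, and $q \wedge a_q$ is a join of cells $p$ with $n(p) > n(q)$. These lie below $x \vee a_m$ by the inductive hypothesis. Taking $q = 1$ gives $x \vee a_m = 1$ for every $m$, and so $x = 1$.
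\end{proof}

Call a cell $p \ne 1$ a \emph{jump} if $n(p) > n(p^+)$, and define
\[ L = \{u \in M \mid u \text{ fills } p^+ \text{ for every jump } p \text{ which meets } u\}. \]
The elements which fill a given cell form a filter, and a join meets $p$ only if one of its terms does. Hence $L$ is a subframe of $M$.

\begin{lemma}\label{lem:strict}
The subframe $L$ is strict.
\end{lemma}
\begin{proof}
Let $u \in L$. We first claim that a cell $p$ with $u \wedge p \le a_p$ does not meet $u$. Otherwise there is a cell $s \le u \wedge p$, and $n(s) > n(p)$. Let $r$ be the largest cell between $s$ and $p$ with $n(r) > n(p)$. Then $r$ is a jump which meets $u$, and $r^+ \le p$ with $n(r^+) = n(p)$. So $r^+ \le (u \wedge p) \vee a_p = a_p$, which contradicts $n(r^+) = n(p)$.

Now let $q$ be any cell and let $t$ be the complement of $u \vee a_q$ in $\up a_q$. A cell $p \le q \wedge t$ either lies below $a_q$ or has $n(p) = n(q)$. In the second case $u \wedge p \le a_p$, and so $p \le u^*$ by the claim. Hence $q \le u \vee (q \wedge t) \le u \vee u^* \vee a_q$. By Lemma~\ref{lem:fills}, $u$ is complemented.

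It remains to show that each cell $q$ is generated by $L$ and the complements of its elements. Let $r$ be the largest cell above $q$ with $n(r) = n(q)$. Since $q = (q \vee r\comp) \wedge r$, it suffices to show that $r\comp$ and $q \vee r\comp$ belong to $L$. Let $p$ be a jump. There are three cases.
\begin{enumerate}[(1)]
\item If $p^+ \wedge r = 0$, then $r\comp$ fills $p^+$.
\item If $r < p^+$, then $n(p^+) < n(r)$. So $r \le a_{p^+}$ and again $r\comp$ fills $p^+$.
\item If $p^+ \le r$, then $p$ does not meet $r\comp$. We cannot have $q \le p$, since $n(\cdot)$ is constant between $q$ and $r$. So if $p$ meets $q$, then $p^+ \le q$ and $q$ fills $p^+$.
\end{enumerate}
In each case both elements satisfy the condition imposed by $p$.
\end{proof}

\begin{lemma}\label{lem:clear}
Let $u \in L$ and let $J$ be the set of jumps $p$ such that $u$ does not fill $p^+$. Then $x = u \vee \bigvee J$ is the largest element of $M$ with $\cl(x) = u$.
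\end{lemma}
\begin{proof}
Suppose $v \in L$ and $v \le x$. We show by induction on $n(q)$ that $v \wedge q \le u \vee a_q$ for every cell $q$. Since $v \le u \vee \bigvee_{p \in J} (v \wedge p)$, it is enough to show that $p \le a_q$ whenever $p \in J$ meets $v$. For such a $p$, the element $v$ fills $p^+$. If $n(p^+) < n(q)$, the inductive hypothesis gives
\[ p^+ \le (v \wedge p^+) \vee a_{p^+} \le u \vee a_{p^+}, \]
contrary to $p \in J$. So $n(p) > n(p^+) \ge n(q)$, and $p \le a_q$ as required.

Thus $u \vee v\comp$ fills every cell, and $v \le u$ by Lemma~\ref{lem:fills}. This shows that $\cl(x) = u$.

Now suppose $\cl(y) = u$ and let $q \le y$ be a cell. If $q$ lies below a member of $J$, then $q \le x$. Otherwise consider a jump $p$ which meets $q$. Either $p \ge q$, in which case $u$ fills $p^+$, or $p^+ \le q$, in which case $q$ does. Hence $u \vee q \in L$, and so $q \le \cl(y) = u \le x$. Since the cells form a base, $y \le x$.
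\end{proof}

We can now give the characterisation.

\begin{theorem}\label{thm:metrisable}
A metrisable frame is a congruence frame if and only if it is $\sigma$-Boolean.
\end{theorem}
\begin{proof}
The forward direction is Proposition~\ref{prop:necessary}. The trivial frame is its own congruence frame. For any other frame, the converse follows from Lemmas~\ref{lem:strict} and~\ref{lem:clear} and Theorem~\ref{thm:manuell}.
\end{proof}

\begin{corollary}\label{cor:spaces}
For a metrisable space $Y$, the frame $\Omega Y$ is a congruence frame if and only if $Y$ is a countable union of closed discrete subspaces. If $Y$ is also separable, this holds if and only if $Y$ is countable.
\end{corollary}
\begin{proof}
For an open set $a$, the frame $\up a$ is the topology of $Y \setminus a$, and so it is Boolean if and only if $Y \setminus a$ is discrete. The second requirement of Definition~\ref{def:sigma} says that the sets $Y \setminus a_n$ cover $Y$. Finally, discrete subspaces of separable metrisable spaces are countable.
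\end{proof}

Particular cases of this corollary, such as that of the rationals, may well be known, and we claim no priority for them.

\begin{remark}
Being $\sigma$-Boolean is expressed by one sentence with countable conjunctions and one countable string of quantifiers. No first-order condition could replace it. Indeed, Shelah \cite{Shelah} showed that some uncountable set of reals $A$ has the same monadic second-order theory, as a linear order, as $\mathbb{Q}$ (see also \cite{GurevichShelah}). The order topologies of $A$ and $\mathbb{Q}$ then have elementarily equivalent frames. Both are separable and metrisable, so by Corollary~\ref{cor:spaces} only the second is a congruence frame.
\end{remark}

\section{A family of scattered spaces}\label{sec:spaces}

We now turn to frames in general. The idea is familiar from the theory of almost free groups \cite{EklofMekler}: we build an obstruction in many stages, in such a way that every proper initial part of it is trivial.

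Throughout, $\kappa$ is an infinite regular cardinal, $\nu \ge \kappa$ is a cardinal and $\theta = \nu^+$. A set is \emph{small} if it has fewer than $\kappa$ elements.

\begin{definition}\label{def:family}
A \emph{$(\kappa,\nu)$-family} is a family $(N_\alpha)_{\alpha < \theta}$ of subsets of a set $W$, with $|W| = \nu$ and $|N_\alpha| = \kappa$, which has the following property. For every $\varepsilon < \theta$ there are pairwise disjoint sets $N'_\alpha \subseteq N_\alpha$ for $\alpha < \varepsilon$ such that each $N_\alpha \setminus N'_\alpha$ is small and $N_\beta \cap \bigcup_{\alpha < \varepsilon} N'_\alpha$ is small for all $\beta \ge \varepsilon$. We call the sets $N'_\alpha$ \emph{tails for $\varepsilon$}.
\end{definition}

It follows that every $N_\beta$ has small intersection with the union of the tails $N'_\alpha$ for $\alpha \ne \beta$. In particular, $N_\alpha \cap N_\beta$ is small when $\alpha \neq \beta$.

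For singular $\nu$, Jensen's principle $\square_\nu$ provides a club $C_\delta \subseteq \delta$ of order type less than $\nu$ for each limit ordinal $\delta < \theta$, such that $C_\gamma = C_\delta \cap \gamma$ whenever $\gamma$ is a limit point of $C_\delta$. If $0^\sharp$ does not exist, then $\square_\nu$ holds for every singular $\nu$. This follows from Jensen's theorem that it holds in the constructible universe and from his covering lemma (see \cite{Devlin}). The next lemma is a standard construction with scales (compare \cite{CFM}).

\begin{lemma}\label{lem:families}
A $(\kappa,\nu)$-family exists in each of the following cases:
\begin{enumerate}[(1)]
\item $\nu = \kappa$;
\item $\kappa = \omega$, $\nu$ is singular of countable cofinality and $\square_\nu$ holds.
\end{enumerate}
\end{lemma}
\begin{proof}
We take $W = \kappa \times \nu$ and let $N_\alpha$ be the graph of a function $f_\alpha\colon \kappa \to \nu$, where $f_\beta$ eventually strictly dominates $f_\alpha$ for $\alpha < \beta$. It suffices to arrange that, for each $\varepsilon < \theta$, the graphs with $\alpha < \varepsilon$ become disjoint after a small set is removed from each. For we may then shrink them further so that they lie strictly below $f_\varepsilon$, and this gives the condition for $\beta \ge \varepsilon$.

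(1) Any $\kappa$ functions from $\kappa$ to $\kappa$ are eventually dominated by a single one, so we can choose the $f_\alpha$ recursively. Given $\varepsilon$, list the graphs with $\alpha < \varepsilon$ in order type at most $\kappa$ and remove from each the union of its predecessors.

(2) Take regular cardinals $\nu_0 < \nu_1 < \dots$ with supremum $\nu$. Any $\nu$ members of $\prod_i \nu_i$ are eventually dominated by a single one. So we can choose $f_\alpha \in \prod_i \nu_i$ recursively, and ensure for limit $\alpha$ that $f_\alpha(i) > f_\beta(i)$ whenever $\beta \in C_\alpha$ and $\nu_i > |C_\alpha|$.

We make the graphs disjoint by induction on $\varepsilon$. If $\varepsilon = \gamma + 1$, we shrink the tails for $\gamma$ to lie strictly below $f_\gamma$. Suppose $\varepsilon$ is a limit. By induction along $C_\varepsilon$, using coherence at limit points, each $\gamma \in C_\varepsilon$ has a $k(\gamma) < \omega$ such that $f_\beta(i) < f_\gamma(i)$ for all $\beta \in C_\varepsilon \cap \gamma$ and $i \ge k(\gamma)$. Set $k(0) = 0$. For successive members $\gamma < \gamma'$ of $C_\varepsilon \cup \{0\}$ and $\alpha \in [\gamma, \gamma')$, take the tail of $N_\alpha$ for $\gamma'$ and keep only those points $(i, f_\alpha(i))$ with $i \ge k(\gamma)$ and $f_\gamma(i) \le f_\alpha(i) < f_{\gamma'}(i)$. Tails from the same interval are disjoint by the inductive hypothesis. Tails from different intervals are disjoint by these inequalities.
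\end{proof}

Fix a $(\kappa,\nu)$-family. Let $S = W \times \theta$, with projection $\pr\colon S \to W$. Let $K$ consist of $W$ together with new points $x_\alpha$ for $\alpha < \theta$ and a new point $\infty$. Let $Y$ be the disjoint union of $S$ and $K$. For $w \in W$ and $\alpha < \theta$ put
\[ A_w = \{w\} \cup (\{w\} \times \theta), \qquad E_\alpha = N_\alpha \times \{\alpha\}, \qquad V_\alpha = \{x_\alpha\} \cup \bigcup_{w \in N_\alpha} A_w. \]
For $\delta \le \theta$, let $V_\alpha^\delta = V_\alpha \setminus E_\alpha$ if $\alpha < \delta$, and let $V_\alpha^\delta = V_\alpha$ otherwise.

We define a space $Y_\delta$ with underlying set $Y$. Its \emph{blocks} are the singletons in $S$, the sets $A_w$ and the sets $V_\alpha^\delta$. Its topology is the coarsest in which the blocks are clopen and intersections of small families of open sets are open. The points of $S$ are isolated, and the other points have the following basic neighbourhoods:
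\begin{itemize}
\item at $w$, the set $A_w$ with a small subset of $S$ removed;
\item at $x_\alpha$, the set $V_\alpha^\delta$ with a small family of sets $A_w$ removed;
\item at $\infty$, the set $Y$ with a small family of sets $A_w$ and $V_\alpha^\delta$ removed.
\end{itemize}
Indeed, the sets listed at a point are clopen and closed under small intersections, and for each block one of them is contained in that block or disjoint from it. This last fact holds because $A_w \setminus V_\alpha^\delta$ has at most one point for $w \in N_\alpha$ and because $N_\alpha \cap N_\beta$ is small for $\alpha \ne \beta$. Note that the subspace topology on $K$ does not depend on $\delta$.

\begin{lemma}\label{lem:topology}
The space $Y_\delta$ is Hausdorff, scattered and ultraparacompact, and each of its open covers has a small subcover. In particular, it is compact if $\kappa = \omega$.
\end{lemma}
\begin{proof}
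The blocks separate points, so $Y_\delta$ is Hausdorff. Each point is isolated once the earlier sets in the list $S$, $W$, $\{x_\alpha \mid \alpha < \theta\}$ have been removed, so $Y_\delta$ is scattered.

From the basic neighbourhoods and the regularity of $\kappa$ we see in turn that each $A_w$, each $V_\alpha^\delta$ and $Y$ itself is covered by a small subfamily of any given open cover. So every open cover is refined by a small clopen cover. Well-ordering this cover and removing from each member the union of its predecessors gives a partition.
\end{proof}

\begin{proposition}\label{prop:good}
The frame $\Omega Y_0$ is a congruence frame.
\end{proposition}
\begin{proof}
Set $G_s = \{s\}$ for $s \in S$, $G_w = A_w$, $G_{x_\alpha} = V_\alpha$ and $G_\infty = Y$. Write $q \le p$ if $q \in G_p$. This is a partial order whose chains have at most four elements. The basic neighbourhoods of $p$ have the form $G_p \setminus \bigcup_{q \in Q} G_q$, where $Q$ is a small set of points strictly below $p$. Let $L$ be the subframe of open upsets.

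Let $F$ be a closed downset and let $\max F$ be its set of maximal points. The sets $G_p$ for $p \in \max F$ form an open cover of $F$ with no proper subcover. Hence $\max F$ is small, and their union $F$ is clopen. So every element of $L$ is complemented. Each basic neighbourhood is a difference of two clopen downsets, and thus $L$ is strict.

For an open set $U$, we have $\cl(U) = Y \setminus F$ precisely when $F$ is the least closed downset containing $Y \setminus U$. This holds for $U = Y \setminus \max F$, which is open since $\max F$ is small. Suppose it holds for an open set $U$ which contains some $p \in \max F$. Choose a basic neighbourhood $G_p \setminus \bigcup_{q \in Q} G_q$ of $p$ inside $U$. The union of the sets $G_q$ for $q \in Q \cup (\max F \setminus \{p\})$ is then a closed downset which contains $Y \setminus U$ but not $p$. This is a contradiction. So $Y \setminus \max F$ is the largest such $U$, and Theorem~\ref{thm:manuell} applies.
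\end{proof}

The next argument uses clopen selectors, in the same way as the known examples of compact scattered spaces which are not Skula spaces \cite{DowWatson, BonnetRubin, BBK}.

\begin{proposition}\label{prop:bad}
The frame $\Omega Y_\theta$ has no strict subframe. In particular, it is not a congruence frame.
\end{proposition}
\begin{proof}
Suppose $L$ is a strict subframe. For $p \in Y$ let $D_p$ be the complement of the largest member of $L$ which omits $p$. Then $D_p$ is a clopen neighbourhood of $p$, and $q \in D_p$ implies $D_q \subseteq D_p$. Since $L$ and the complements of its members generate the topology, $L$ separates points. So $q \in D_p$ and $p \in D_q$ together imply $p = q$.

Each $A_w \setminus D_w$ is small, so the union of these sets has at most $\nu$ points. Also, $D_\infty$ omits only a small set of the points $x_\alpha$. We can therefore choose $\alpha < \theta$ such that $x_\alpha \in D_\infty$ and $(w,\alpha) \in D_w$ for all $w \in W$.

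The set $D_{x_\alpha}$ contains all but a small set of the points $w \in N_\alpha$. Hence it contains all but a small subset of $E_\alpha$. But every block of $Y_\theta$ has small intersection with $E_\alpha$, so every neighbourhood of $\infty$ also contains all but a small subset of $E_\alpha$. As $D_{x_\alpha}$ is closed, $\infty \in D_{x_\alpha}$. This gives $x_\alpha = \infty$, a contradiction.
\end{proof}

\section{Colourings and undefinability}

We now compare the frames $\Omega Y_0$ and $\Omega Y_\theta$. Let $\lambda \le \nu$ be a strong limit cardinal, where we allow $\lambda = \omega$. By a \emph{colouring} we mean a function $c\colon S \to \Gamma$ with $|\Gamma| < \lambda$. A subset of $Y$ is \emph{$c$-saturated} if its intersection with $S$ has the form $c^{-1}(J)$ for some $J \subseteq \Gamma$.

Call a point $(w,\alpha) \in S$ \emph{common} if its colour is taken by $\theta$ points of $\{w\} \times \theta$. Define the \emph{type} of $\alpha < \theta$ to be
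\[ \tp_c(\alpha) = \{J \subseteq \Gamma \mid E_\alpha \cap c^{-1}(J) \text{ is not small}\}. \]

\begin{definition}
A colouring $c$ is \emph{settled at} $\delta < \theta$ if, for every $\alpha \in [\delta, \theta)$,
\begin{enumerate}[(S1)]
\item all but a small set of the points of $E_\alpha$ are common, and
\item there are $\theta$ ordinals $\beta < \theta$ with $\tp_c(\beta) = \tp_c(\alpha)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:settles}
Every colouring is settled at all sufficiently large $\delta < \theta$.
\end{lemma}
\begin{proof}
At most $\nu$ points fail to be common. There are at most $2^{2^{|\Gamma|}} < \lambda \le \nu$ types, so at most $\nu$ ordinals have a type which occurs fewer than $\theta$ times. The result follows since $\theta = \nu^+$ is regular.
\end{proof}

Once a colouring is settled, its saturated sets do not detect the later stages of the construction.

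\begin{lemma}\label{lem:same_opens}
If $c$ is settled at $\delta$, then a $c$-saturated set is open in $Y_\delta$ if and only if it is open in $Y_\theta$.
\end{lemma}
\begin{proof}
In either space, a set $U$ is open if and only if $U \cap K$ is open in $K$ and is disjoint from the closure of $S \setminus U$. So it suffices to show that each set $B = c^{-1}(J)$ has the same closure in the two spaces. The points of $S$, the points of $W$ and the points $x_\alpha$ with $\alpha < \delta$ have the same basic neighbourhoods in both.

Let $\alpha \ge \delta$. The point $x_\alpha$ is in the closure of $B$ in $Y_\delta$ if and only if $B$ meets $A_w$ for $\kappa$ many $w \in N_\alpha$. In $Y_\theta$ the condition is the same with $A_w \setminus \{(w,\alpha)\}$ in place of $A_w$. The two conditions are equivalent by (S1).

In either space, $\infty$ lies outside the closure of $B$ if and only if $B$ is covered by a small family of blocks. Since $V_\alpha^\theta \subseteq V_\alpha^\delta$, such a cover in $Y_\theta$ gives one in $Y_\delta$. Conversely, suppose $B$ is covered by a small family of blocks of $Y_\delta$. Then $B \cap E_\beta$ is small whenever $V_\beta^\delta$ is not in the family. So $J \in \tp_c(\beta)$ for only a small set of ordinals $\beta$, and by (S2) none of these is at least $\delta$. Thus $B \cap E_\alpha$ is small for all $\alpha \ge \delta$. We may therefore replace each $V_\alpha^\delta$ in the cover by $V_\alpha^\theta$ and a small family of singletons.
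\end{proof}

The main step is to show that the stages between $\delta$ and $\delta'$ can be undone without disturbing the colouring.

\begin{lemma}\label{lem:untwist}
Let $c$ be settled at $\delta$ and let $\delta \le \delta' < \theta$. There is a homeomorphism $g\colon Y_{\delta'} \to Y_\delta$ which fixes $K$ pointwise and satisfies $cg = c$ on $S$. Moreover, if a colouring $d$ is settled at $\delta'$, then so is $dg$.
\end{lemma}
\begin{proof}
By (S2) we can choose pairwise disjoint sets $T_\alpha \subseteq [\delta', \theta)$ for $\alpha \in [\delta, \delta')$, each consisting of $\nu$ ordinals of the same type as $\alpha$. Choose $\varepsilon < \theta$ above $\delta'$ and above all these ordinals. Take tails $N'_\beta$ for $\varepsilon$ and write $E'_\beta = N'_\beta \times \{\beta\}$.

For $\alpha \in [\delta,\delta')$, let $J_\alpha$ be the set of colours which occur on $E'_\beta$ for only a small set of $\beta \in T_\alpha$. We claim that $J_\alpha \notin \tp_c(\alpha)$. Otherwise $J_\alpha \in \tp_c(\beta)$ for every $\beta \in T_\alpha$, so each of these $E'_\beta$ has a point with colour in $J_\alpha$. Then $T_\alpha$ is a union of $|J_\alpha|$ small sets. Such a union is small if $|J_\alpha| < \kappa$, and otherwise it has at most $|J_\alpha| < \nu$ elements. Either way this contradicts $|T_\alpha| = \nu$.

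Let $H_\alpha$ be the set of common points of $E'_\alpha$ whose colours are not in $J_\alpha$. By the claim and (S1), $E_\alpha \setminus H_\alpha$ is small. For each $s \in H_\alpha$ we choose two sequences of points with the same colour as $s$.
\begin{itemize}
\item Choose distinct points $q_0(s) = s, q_1(s), q_2(s), \dots$ of $\{\pr(s)\} \times \theta$. This is possible because $s$ is common.
\item Choose points $p_n(s) \in E'_{\beta(s,n)}$ for $n < \omega$, where the ordinals $\beta(s,n) \in T_\alpha$ are distinct for distinct pairs $(s,n)$. This can be done by a recursion of length $\kappa$, since $|H_\alpha \times \omega| = \kappa$ and each pair has at least $\kappa$ suitable ordinals.
\end{itemize}
Let $H$ be the union of the sets $H_\alpha$ and let $P$ be the set of all the points $p_n(s)$. Since the tails are disjoint, $\pr$ is injective on $H \cup P$. So the two-sided sequences
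\[ \dots,\ q_2(s),\ q_1(s),\ q_0(s),\ p_0(s),\ p_1(s),\ \dots \qquad (s \in H) \]
have no repetitions and are pairwise disjoint. Let $g$ move each of their terms one place to the right and fix all other points of $Y$. Then $g$ is a bijection which fixes $K$, and $cg = c$.

Put $R = \pr(H \cup P)$. The map $g$ fixes $A_w$ pointwise for $w \notin R$, and $g(A_w)$ differs from $A_w$ by a finite subset of $S$ for every $w$. If $\beta \notin [\delta,\delta')$, then $R$ contains at most one point of the tail of $N_\beta$ (when there is such a tail), and the rest of $R$ lies in the other tails. Hence
\begin{equation}\label{eq:small}
R \cap N_\beta \text{ is small for all } \beta \notin [\delta,\delta').
\end{equation}

Now fix any $\beta < \theta$. For $w \in N_\beta$, the sets $g(V_\beta^{\delta'} \cap A_w)$ and $V_\beta^\delta \cap A_w$ differ by a finite subset of $S$. We claim they are equal for all but a small set of $w \in N_\beta$. If $\beta \notin [\delta,\delta')$, this follows from \eqref{eq:small}, since $V_\beta^{\delta'} = V_\beta^\delta$. If $\beta \in [\delta,\delta')$, then all but a small set of the $w \in N_\beta$ have $s = (w,\beta) \in H_\beta$, and for these
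\[ g(V_\beta^{\delta'} \cap A_w) = g(A_w \setminus \{q_0(s)\}) = A_w = V_\beta^\delta \cap A_w. \]

Thus the image of each block of $Y_{\delta'}$ differs from the corresponding block of $Y_\delta$ by a small subset of $S$. Small subsets of $S$ are clopen in both spaces, so $g$ and $g^{-1}$ both send blocks to clopen sets. By the definition of the topologies, $g$ is a homeomorphism.

Finally, let $d$ be settled at $\delta'$. Since $g$ moves at most $\nu$ points, $d$ and $dg$ take the same colours $\theta$ times on each set $\{w\} \times \theta$. By \eqref{eq:small}, $g$ moves only a small subset of $E_\beta$ for each $\beta \ge \delta'$. So $dg$ satisfies (S1) at every such $\beta$, and $\tp_{dg}(\beta) = \tp_d(\beta)$. Hence $dg$ is settled at $\delta'$.
\end{proof}

\begin{proposition}\label{prop:equivalent}
The frames $\Omega Y_\theta$ and $\Omega Y_0$ satisfy the same sentences of $\Log_{\infty\lambda}$.
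\end{proposition}
\begin{proof}
Call $(c, \delta, h)$ a \emph{position} if $c$ is a colouring settled at $\delta$ and $h\colon Y_\delta \to Y_0$ is a homeomorphism which fixes $K$ pointwise. By Lemma~\ref{lem:same_opens}, each position gives a partial isomorphism $U \mapsto h(U)$ from $\Omega Y_\theta$ to $\Omega Y_0$, defined on the $c$-saturated open sets. A constant colouring is settled at $0$, so positions exist. We verify the back-and-forth criterion.

Let $(c,\delta,h)$ be a position and let $(U_i)_{i \in I}$ be open sets of $Y_\theta$ with $|I| < \lambda$. Let $d(s)$ record $c(s)$ together with $\{i \in I \mid s \in U_i\}$. Since $\lambda$ is a strong limit, $d$ is a colouring. By Lemma~\ref{lem:settles} it is settled at some $\delta' \ge \delta$. Take $g$ as in Lemma~\ref{lem:untwist}. Then $(d, \delta', hg)$ is a position. Its partial isomorphism extends the given one, because $g(U) = U$ for every $c$-saturated set $U$, and its domain contains each $U_i$.

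Now let the $U_i$ be open sets of $Y_0$ instead. Let $d(s)$ record $c(s)$ together with $\{i \in I \mid h(s) \in U_i\}$, and choose $\delta'$ and $g$ as before. By the last part of Lemma~\ref{lem:untwist}, $(dg, \delta', hg)$ is a position. Since $cg = c$, every $c$-saturated set is $dg$-saturated, and again the new partial isomorphism extends the given one. Each set $(hg)^{-1}(U_i)$ is $dg$-saturated and open in $Y_{\delta'}$, and hence open in $Y_\theta$ by Lemma~\ref{lem:same_opens}. So each $U_i$ lies in the range.
\end{proof}

\begin{theorem}\label{thm:undefinable}
For every infinite cardinal $\lambda$ there are scattered ultraparacompact Hausdorff spaces $X$ and $X'$ such that
\begin{enumerate}[(1)]
\item $\Omega X$ is a congruence frame,
\item $\Omega X'$ is not the total part of any strictly zero-dimensional biframe, and so is not a congruence frame,
\item $\Omega X$ and $\Omega X'$ satisfy the same sentences of $\Log_{\infty\lambda}$.
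\end{enumerate}
The spaces can be taken to be compact if $\lambda = \omega$. If $0^\sharp$ does not exist, they can be taken to be compact for every $\lambda$.
\end{theorem}
\begin{proof}
By increasing $\lambda$ if necessary, we may assume it is a strong limit. For the general statement take $\kappa = \nu = \lambda^+$. For compact spaces with $\lambda = \omega$ take $\kappa = \nu = \omega$. If $0^\sharp$ does not exist, take $\kappa = \omega$ and $\nu = \lambda^{+\omega}$, so that $\square_\nu$ holds.

In each case Lemma~\ref{lem:families} provides a $(\kappa,\nu)$-family. Set $X = Y_0$ and $X' = Y_\theta$, and apply Lemma~\ref{lem:topology} and Propositions~\ref{prop:good}, \ref{prop:bad} and~\ref{prop:equivalent}.
\end{proof}

Any set of sentences of $\Log_{\infty\infty}$ lies in a single $\Log_{\infty\lambda}$. So the quantification over subframes in Theorem~\ref{thm:manuell} is unavoidable in the following sense.

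\begin{corollary}
No set of sentences of $\Log_{\infty\infty}$ defines the congruence frames among the spatial ultraparacompact frames. No set of sentences of $\Log_{\infty\omega}$, and in particular no first-order theory, defines them among the compact zero-dimensional frames. If $0^\sharp$ does not exist, the second statement also holds for $\Log_{\infty\infty}$.
\end{corollary}

\begin{remark}
The last statement needs only that $\square_\nu$ holds for arbitrarily large $\nu$ of countable cofinality. We do not know whether it can be proved in ZFC alone.
\end{remark}

\end{document}
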